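\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\cf}{{\rm cf}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\tcf}{{\rm tcf}}
\newcommand{\bd}{{\rm bd}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\Then}{\underline{Then}}
\newenvironment{PROOF}[1]
 {\begin{proof}[Proof of #1]\renewcommand{\qedsymbol}{$\square_{\text{#1}}$}}
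 {\end{proof}}

\begin{document}

\title{PCF: Covering without countable completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the covering lemma of \cite[\S3]{Sh:E69} to $\sigma=\aleph_0$. For every singular $\mu$ and all large enough $\kappa<\mu$ we get $\cov(\mu,\mu,\kappa^+,2)=\pp_\kappa(\mu)$ outside one exceptional case, with no assumption on the arithmetic below $\mu$. Also, $\pp(\mu)=\mu^+$ always implies $\cf([\mu]^{<\mu},\subseteq)=\mu^+$.
\end{abstract}

\maketitle

\section{On cov and pp}

Shelah's covering lemma \cite[3.7]{Sh:E69} computes, for $\sigma\ge\aleph_1$, how many small subsets of a singular $\mu$ are needed to cover each set of size $\kappa$ by fewer than $\sigma$ of them. We deal with $\sigma=\aleph_0$, where a single set has to do the covering.

\noindent
Recall
\begin{definition}
1) $\cov(\lambda,\nu,\theta,\sigma)$ is the least size of a family in $[\lambda]^{<\nu}$ such that each member of $[\lambda]^{<\theta}$ is included in a union of fewer than $\sigma$ of its members. We write $\cf([\mu]^{<\mu})$ for $\cov(\mu,\mu,\mu,2)$.

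\noindent
2) For $\cf(\mu)\le\kappa<\mu$, $\pp_\kappa(\mu)$ is the supremum of $\cf(\prod\ga/D)$, where $\ga\subseteq\Reg\cap\mu$ has size $\le\kappa$ and $D$ is an ultrafilter on $\ga$ with no member bounded in $\mu$. Let $\pp(\mu)=\pp_{\cf(\mu)}(\mu)$ and $\pp_{<\mu}(\mu)=\sup_{\kappa<\mu}\pp_\kappa(\mu)$.

\noindent
3) Let $I\supseteq J^{\bd}_{\cf(\mu)}$ be a proper ideal on $\cf(\mu)$. Then $\pp_I(\mu)$ is the supremum of the true cofinalities $\tcf(\prod_i\lambda_i,<_I)$, for regular $\lambda_i<\mu$ with $\lim_I\lambda_i=\mu$. Also $\mathbf W_{I,\aleph_0}(\mu)$ is the least size of a family in $[\mu]^{<\mu}$ such that for every $f:\cf(\mu)\to\mu$, some member $Y$ satisfies $\{i:f(i)\notin Y\}\in I$. Asking only for $\{i:f(i)\in Y\}\notin I$ defines $\mathbf U_I(\mu,<\mu)$.
\end{definition}

\begin{theorem}[The covering lemma for $\sigma=\aleph_0$]
\label{main}
Let $\mu$ be singular.

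\noindent
1) Assume $\cf(\mu)\le\kappa<\mu$, $\lambda=\pp_\kappa(\mu)$ and
\begin{enumerate}
\item[$\oplus_{\mu,\kappa}$] at least one of the following holds:
\begin{enumerate}
\item[$(a)$] for some regular uncountable $\theta\le\kappa$, every $\rho\in(\theta,\mu)$ of cofinality $\aleph_0$ has $\pp(\rho)\le\lambda$;
\item[$(b)$] $\rho^{\aleph_0}\le\lambda$ for every $\rho<\mu$.
\end{enumerate}
\end{enumerate}
\Then\ $\cov(\mu,\mu,\kappa^+,2)=\pp_\kappa(\mu)$, except possibly when
\begin{enumerate}
\item[$\circledast_{\mu,\kappa}$] some $\nu\in(\mu,\lambda]$ of cofinality $>\kappa$ is a limit of fixed points $\rho=\aleph_\rho$ with $\cf(\rho)=\aleph_0$ and $\cov(\rho,\rho,\aleph_1,2)>\lambda$.
\end{enumerate}
2) $\oplus_{\mu,\kappa}$ holds for every large enough $\kappa<\mu$.
\end{theorem}

The proof turns a failure of covering into a scale. In its simplest form this reads:

\begin{theorem}
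\label{scale}
Assume $\mu$ is singular, $\mu<\lambda$ and
\[
\cov(\lambda,\mu^+,\mu,2)\le\lambda<\cf([\mu]^{<\mu}).
\]
\Then\ some increasing sequence $\langle\lambda_i:i<\cf(\mu)\rangle$ of regular cardinals with limit $\mu$ satisfies $\tcf(\prod_i\lambda_i,<_{J^{\bd}_{\cf(\mu)}})=\lambda^+$.
\end{theorem}

If all cofinalities are taken into account together, the exception shrinks much further.

\begin{definition}
1) For infinite $\kappa<\lambda$, the interval $(\kappa,\lambda]$ is \emph{closed} when $\pp_{<\rho}(\rho)\le\lambda$ for every singular $\rho\in(\kappa,\lambda]$.

\noindent
2) A weakly inaccessible $\nu$ is \emph{wild} when, for every $\kappa<\nu$, the cardinals $\lambda<\nu$ with $(\kappa,\lambda]$ closed are bounded in $\nu$.
\end{definition}

\begin{theorem}
\label{closed}
If $(\kappa,\lambda]$ is closed and contains no wild cardinal, then $\cov(\lambda,\kappa^+,\kappa^+,2)\le\lambda$.
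\end{theorem}

\begin{conclusion}
\label{conc}
Let $\mu$ be singular, of any cofinality.

\noindent
1) If $\cf(\mu)\le\kappa<\mu$ and $\pp_\kappa(\mu)<\mu^{+\kappa^+}$, then $\cf([\mu]^{<\mu})=\pp_\kappa(\mu)$. In particular
\[
\pp(\mu)=\mu^+\ \Leftrightarrow\ \cov(\mu,\mu,\cf(\mu)^+,2)=\mu^+\ \Leftrightarrow\ \cf([\mu]^{<\mu})=\mu^+ .
\]
2) If the interval $(\mu,\pp_{<\mu}(\mu))$ has fewer than $\mu$ fixed points of the $\aleph$-function, then $\cf([\mu]^{<\mu})=\pp_{<\mu}(\mu)$.

\noindent
3) The same equality holds if, for every $\lambda$, only countably many singular $\rho<\lambda$ of cofinality $\aleph_0$ have $\pp_{<\rho}(\rho)\ge\lambda$.

\noindent
4) Suppose $(\mu,\lambda]$ is closed and contains no wild cardinal. Then the cardinals
\[
\pp_I(\mu),\quad \mathbf U_I(\mu,<\mu),\quad \mathbf W_{I,\aleph_0}(\mu),\quad \cf([\mu]^{<\mu}),
\]
for proper ideals $I\supseteq J^{\bd}_{\cf(\mu)}$ on $\cf(\mu)$, are either all $\le\lambda$ or all $>\lambda$.
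\end{conclusion}

Theorem \ref{scale} is proved in \S3, and the rest in \S4.

\begin{discussion}
1) For $\sigma\ge\aleph_1$ the covering lemma goes back to \cite[II, 5.4]{Sh:g}. Eisworth \cite{Ei} recently gave a new proof, with versions for normal ideals and for arbitrary $\sigma$-complete ideals. There too $\sigma$ is uncountable.

\noindent
2) The case $\sigma=\aleph_0$ is Shelah's cov versus pp problem. He proved the equality for $\mu<\aleph_\mu$ in \cite[IX, \S3]{Sh:g}. The results closest to \ref{main} are \cite[IX, 5.9]{Sh:g} and \cite[\S6]{Sh:420}. They restrict the cardinals below $\mu$, for instance by $\rho<\mu\Rightarrow\rho^{\aleph_0}<\mu$, and show that a failure at $\mu$ of cofinality $\aleph_0$ needs uncountably many fixed points between $\mu$ and $\pp(\mu)$, and more for strong limit $\mu$. Clause (b) of $\oplus$ is included to recover that situation. The gain is clause (a), which by \ref{main}(2) applies to every $\mu$, together with \ref{closed}, which allows any number of fixed points.

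\noindent
3) The first equivalence in \ref{conc}(1) is \cite[1.1]{Sh:430} when $\cf(\mu)>\aleph_0$. For the comparison of $\pp$ and $\pp_{<\mu}$ in this range, see the remark following it. Compare \ref{conc}(4) with \cite[3.7, 3.13]{Sh:E69}: in our range neither completeness nor a chain condition is asked of $I$.

\noindent
4) It is consistent that $\pp(\rho)>\mu$ for unboundedly many $\rho<\mu$, and also that $\pp_{<\mu}(\mu)>\pp(\mu)$; see the models surveyed in \cite{Ma}. So restrictions below $\mu$ can really fail, and the first inequality in \ref{scale} cannot be omitted.

\noindent
5) Walks along clubs guided by characteristic functions, the argument for $(*)_1$ in \ref{colour} (compare \cite[2.1]{Sh:E69}), and the use of club guessing to get good points are Shelah's methods. We know of no earlier statement of \ref{colour}, \ref{trace} or \ref{least}.
\end{discussion}

We quote the following. For functions on a regular cardinal $\partial$, the relations $<^*,\le^*,=^*$ are taken modulo $J^{\bd}_\partial$.

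\begin{fact}
\label{facts}
\begin{enumerate}
\item[$(A)$] {\rm(\cite[II, \S\S1,2]{Sh:g})} Let $\cf(\mu)\le\kappa<\mu$ and $\lambda=\pp_\kappa(\mu)$. Then $\mu<\lambda\le\cov(\mu,\mu,\kappa^+,2)$. By continuity and inverse monotonicity of $\pp_\kappa$, there is $\mu_*\in[\kappa,\mu)$ such that $\pp_\kappa(\rho)\le\lambda$ for all cardinals $\rho\in(\mu_*,\lambda]$ of cofinality $\le\kappa$.

\item[$(B)$] {\rm(\cite[II, 5.4]{Sh:g}, \cite{Ei})} If $\aleph_0\le\theta\le\mu_*<\lambda$ and $\pp_\theta(\rho)\le\lambda$ for all cardinals $\rho\in(\mu_*,\lambda]$ of cofinality $\le\theta$, then $\cov(\lambda,\mu_*^+,\theta^+,\aleph_1)\le\lambda$.

\item[$(C)$] {\rm(\cite[IX, \S3]{Sh:g})} If $\aleph_0=\cf(\rho)<\rho<\aleph_\rho$, then $\cov(\rho,\rho,\aleph_1,2)=\pp(\rho)$.

\item[$(D)$] {\rm(\cite[1.3]{Sh:420}, keeping only non-accumulation points)} Let $\theta,\tau$ be regular with $\theta^+<\tau$. There are $\cQ_\beta\subseteq[\beta]^{<\theta}$ of size $<\tau$, for $\beta<\tau$, such that every club of $\tau$ includes a set $C$ of order type $\theta$ with $C\cap\beta\in\cQ_\beta$ for all $\beta\in C$.

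\item[$(E)$] {\rm(\cite[II, \S1]{Sh:g}, \cite{Ko})} Let $\langle x_\alpha:\alpha<\lambda^+\rangle$ be a $<^*$-increasing sequence of ordinal functions on $\partial$. Call $\delta$ \emph{good} if for some unbounded $B\subseteq\delta$ and all large $i<\partial$, the sequence $\langle x_\alpha(i):\alpha\in B\rangle$ is strictly increasing. If $\partial<\theta=\cf(\theta)\le\lambda$ and stationarily many $\delta$ of cofinality $\theta$ are good, then there is an exact upper bound (e.u.b.) $g$ with $\cf(g(i))\ge\theta$ for all large $i$. If $2^\partial\le\lambda$, there is an e.u.b. $g$ with $\cf(g(i))>\partial$ for all large $i$.

\item[$(F)$] {\rm(\cite{AM})} Let $\ga\subseteq\Reg$ with $|\ga|<\min(\ga)$. Then $\cf(\prod\ga)=\max\pcf(\ga)$. For each $\pi\in\pcf(\ga)$ there is a $<_{J_{<\pi}[\ga]}$-increasing sequence $\langle f_\alpha:\alpha<\pi\rangle$ in $\prod\ga$ which is cofinal modulo $J_{<\pi}[\ga]$ on every member of $J_{\le\pi}[\ga]$.
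\end{enumerate}
\end{fact}

\section{Nice colourings}

\begin{definition}
\label{context}
In \S2 and \S3 we fix the following.
\begin{enumerate}
\item[$(a)$] A singular $\mu$, its cofinality $\partial$, an increasing sequence $\langle\mu_i:i<\partial\rangle$ of infinite cardinals with limit $\mu$, and a cardinal $\lambda>\mu$.
\item[$(b)$] A model $\gB\prec(\cH(\chi),\in)$, with $\chi$ large, $\|\gB\|=\lambda$ and $\lambda+1\subseteq\gB$. So a member of $\gB$ of size $\le\lambda$ is a subset of $\gB$.
\item[$(c)$] $\cP=\gB\cap[\lambda]^{\le\mu}$. A set is \emph{small} if it is included in a member of $\cP$ of size $<\mu$.
\item[$(d)$] $K$, the set of cardinals $\kappa\in[\partial,\mu)$ with $\cov(\lambda,\mu^+,\kappa^+,2)\le\lambda$.
\end{enumerate}
\end{definition}

Note that $K$ is an initial segment of the cardinals in $[\partial,\mu)$. Let $\kappa\in K$. By elementarity, every member of $[\lambda]^{\le\kappa}$ is included in a member of $\cP$. So if $\gd\subseteq\Reg\cap(\mu,\lambda]$ and $|\gd|\le\kappa$, the functions $\theta\mapsto\sup(Y\cap\theta)$, for $Y\in\cP$, are cofinal in $\prod\gd$. Hence $\max\pcf(\gd)\le\lambda$.

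The next claim says that ordinals handed to us one at a time can be coloured so that the proper initial segments of each colour class are small.

\begin{claim}
\label{colour}
Assume $\kappa\in K$, and $F$ maps the sequences of length $<\kappa^+$ from $\lambda\times(\omega\times\partial)$ into $\lambda$. \Then\ there are $\gamma_j<\lambda$ and $c_j\in\omega\times\partial$, for $j<\kappa^+$, such that:
\begin{enumerate}
\item[$(a)$] $\gamma_j=F(\langle(\gamma_{j'},c_{j'}):j'<j\rangle)$;
\item[$(b)$] $\{\gamma_{j'}:j'<j,\ c_{j'}=t\}$ is small for all $j<\kappa^+$ and $t\in\omega\times\partial$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{colour}}
Let $\tau=\kappa^{+3}<\mu$, and let $\bar\cQ$ be as in \ref{facts}(D) for $\kappa^+$ and $\tau$. Fix $\bar e=\langle e_g:0<g\le\lambda\rangle\in\gB$, where $e_g$ is a club of $g$ of order type $\cf(g)$ for limit $g$, and $e_{g+1}=\{g\}$. Let $e_g(\varepsilon)$ be the $\varepsilon$-th member of $e_g$.

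Choose an increasing continuous chain $\langle N_\xi:\xi<\tau\rangle$ of elementary submodels of a larger $(\cH(\chi'),\in)$ such that $\|N_\xi\|<\tau$, $N_\xi\cap\tau\in\tau$, $\langle N_\zeta:\zeta\le\xi\rangle\in N_{\xi+1}$, and
\[
F,\ \gB,\ \bar e,\ \bar\cQ,\ \langle\mu_i:i<\partial\rangle,\ \kappa,\ \lambda\in N_0 .
\]
A member of $N_\xi$ of size $<\tau$ is a subset of $N_\xi$. Let $N=\bigcup_\xi N_\xi$. For regular $\theta\in N\cap(\mu,\lambda]$ put
\[
\Ch_\xi(\theta)=\sup(N_\xi\cap\theta),\qquad \Ch(\theta)=\sup(N\cap\theta)<\theta .
\]
The ordinals $\Ch_\xi(\theta)$ belong to $N$ and form a club of $\Ch(\theta)$, and $\cf(\Ch(\theta))=\tau$.

\begin{enumerate}
\item[$(*)_1$] Suppose $\ga\in\gB\cap N$, $\ga\subseteq\Reg\cap(\mu,\lambda]$, $|\ga|<\mu$, and $\gd\in N\cap[\ga]^{\le\kappa}$. Then there are finitely many functions $f\in\gB$ from $\ga$ to $\lambda+1$ such that each $\theta\in\gd$ has $\Ch(\theta)=f(\theta)$ for one of them.
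\end{enumerate}

\noindent
[Why? The case $\gd=\emptyset$ is trivial. Otherwise use induction on $\pi=\max\pcf(\gd)$. As $\pi\le\lambda$, we have $\pi\in\gB\cap N$. A sequence $\langle f_\alpha:\alpha<\pi\rangle$ as in \ref{facts}(F) exists in $\gB$, hence in $\gB\cap N$. Let $\delta=\Ch(\pi)$, and for $\theta\in\ga$ let
\[
f(\theta)=\min\{\sup_{\alpha\in D}f_\alpha(\theta):D\text{ is a club of }\delta\}.
\]
Since $\delta<\lambda$, we have $f\in\gB$. The club $D_0=\{\Ch_\xi(\pi):\xi<\tau\}\subseteq N$ shows that $f(\theta)\le\Ch(\theta)$ for $\theta\in\gd$.

Let $\gd'=\{\theta\in\gd:f(\theta)<\Ch(\theta)\}$. As $|\gd'|<\tau$, there are a club $D\subseteq D_0$ of $\delta$ and $\xi<\tau$ with $f_\alpha(\theta)<\Ch_\xi(\theta)$ for all $\alpha\in D$ and $\theta\in\gd'$. The function $\Ch_\xi\restriction\gd$ lies in $N\cap\prod\gd$, so modulo $J_{<\pi}[\ga]$ it is below $f_{\alpha_0}\restriction\gd$ for some $\alpha_0\in N\cap\pi$. Take $\alpha\in D$ above $\alpha_0$. Then
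\[
\gd''=\{\theta\in\gd:f_\alpha(\theta)\le\Ch_\xi(\theta)\}
\]
belongs to $N\cap J_{<\pi}[\ga]$ and includes $\gd'$. Apply the induction hypothesis to $\gd''$, and add $f$ to the list.]

\medskip
By diagonal intersection there is a club $E$ of $\tau$ such that
\begin{enumerate}
\item[$(*)_2$] if $\xi\in E$ and $\theta\in N_\xi\cap(\mu,\lambda]$ is regular, then $\Ch_\xi(\theta)\in e_{\Ch(\theta)}$.
\end{enumerate}
Take $C\subseteq E$ of order type $\kappa^+$ as in \ref{facts}(D). For $j<\kappa^+$ and $k<\omega$, let $\xi(j,k)$ be the $(\omega j+k)$-th member of $C$.

By recursion on $j$ we define $\gamma_j$, a finite walk $\lambda=g_0(j)>g_1(j)>\dots>g_{n(j)}(j)=\gamma_j$, and $c_j$. Clause (a) determines $\gamma_j$. The stages before $j$ use only parameters from $N_0$ and the sequence $\langle N_\xi:\xi\in C\cap\xi(j,0)\rangle$. That sequence lies in $N_{\xi(j,0)+1}$, because $C\cap\xi(j,0)\in\cQ_{\xi(j,0)}\subseteq N_{\xi(j,0)+1}$. Hence
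\begin{enumerate}
\item[$(*)_3$] $\gamma_j$ and the whole construction before stage $j$ belong to $N_{\xi(j,1)}$.
\end{enumerate}

Suppose $g=g_k(j)\in N_{\xi(j,k+1)}$ is defined and $g>\gamma_j$. Let $\theta=\cf(g)$, and let $\varepsilon$ be least with $e_g(\varepsilon)\ge\gamma_j$. Both belong to $N_{\xi(j,k+1)}$. Put
\[
g_{k+1}(j)=
\begin{cases}
e_g(\varepsilon)&\text{if }\theta<\mu,\\
e_g(\Ch_{\xi(j,k+1)}(\theta))&\text{if }\theta>\mu.
\end{cases}
\]
Then $\gamma_j\le g_{k+1}(j)<g$ and $g_{k+1}(j)\in N_{\xi(j,k+2)}$. So the walk reaches $\gamma_j$ after a finite number $n(j)$ of steps. Let $i(j)$ be the least $i$ such that $\mu_i\ge\tau$ and $\mu_i\ge\cf(g_k(j))$ whenever $k<n(j)$ and $\cf(g_k(j))<\mu$. Set $c_j=(n(j),i(j))$.

For clause (b), fix $j$ and $t=(n,i)$. We may assume that the colour $t$ occurs, so $\tau\le\mu_i$. For $k\le n$ let
\[
X_k=\{g_k(j'):j'<j,\ c_{j'}=t\}.
\]
By $(*)_3$ we have $X_k\in N$, and $|X_k|\le\kappa$. We show by induction on $k$ that $X_k\subseteq Y$ for some $Y\in\gB\cap[\lambda+1]^{\le\mu_i}$. The case $k=n$ gives (b).

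For $k=0$ take $Y=\{\lambda\}$. Suppose $k<n$ and $Y$ works for $X_k$. By elementarity we may take $Y\in N$. Let $\ga$ and $\gd$ be the sets of cofinalities $>\mu$ of members of $Y$ and of $X_k$, respectively. By $(*)_1$ there is $U\in\gB\cap[\lambda+1]^{\le\mu_i}$ containing $\Ch(\theta)$ for all $\theta\in\gd$. Let
\[
V=\mu_i\cup\bigcup\{e_u:u\in U,\ \cf(u)=\tau\},\qquad
Y'=\{e_g(\varepsilon):0<g\in Y,\ \varepsilon\in V\cap\cf(g)\}.
\]
Then $Y'\in\gB$ and $|Y'|\le\mu_i$. Each step from $X_k$ to $X_{k+1}$ uses an index in $V$: by the choice of the colour if the cofinality is $<\mu$, and by $(*)_2$ if it is $>\mu$. So $X_{k+1}\subseteq Y'$.
\end{PROOF}

\section{Least escaping functions}

\begin{definition}
1) A \emph{slalom} is a sequence $s=\langle s(i):i<\partial\rangle$ with $s(i)\in[\mu]^{\le\mu_i}$.

\noindent
2) For each $Y\in\cP$ fix a $\subseteq$-increasing sequence $\langle Y_i:i<\partial\rangle$ with union $Y$, such that $|Y_i|\le\mu_i$, and $Y_i=Y$ whenever $|Y|\le\mu_i$. Given slaloms $\bar s=\langle s_\gamma:\gamma<\lambda\rangle$, define the slalom $s[Y]$ by
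\[
s[Y](i)=\bigcup\{s_\gamma(i):\gamma\in Y_i\}.
\]
3) We call $\bar s$ \emph{full} if every $s[Y]$, for $Y\in\cP$, is one of the $s_\gamma$.

\noindent
4) A function $x:\partial\to\mu$ \emph{escapes} $\bar s$ if for each $\gamma<\lambda$ we have $x(i)\notin s_\gamma(i)$ for all large $i$.
\end{definition}

If $\gamma\in Y$ then $s_\gamma(i)\subseteq s[Y](i)$ for all large $i$. When $|Y|<\mu$, one bound on $i$ works for all $\gamma\in Y$.

\begin{observation}
\label{full}
Any family of at most $\lambda$ slaloms is listed by some full sequence.
\end{observation}

\begin{PROOF}{\ref{full}}
Split $\lambda$ into sets $L_\zeta$ of size $\lambda$, for $\zeta<\mu^+$. Recursively, let $\langle s_\gamma:\gamma\in L_\zeta\rangle$ list the given family and all $s[Y]$ with $Y\in\cP$ and $Y\subseteq\bigcup_{\zeta'<\zeta}L_{\zeta'}$. Every $Y\in\cP$ is treated, since $|Y|\le\mu$.
\end{PROOF}

\begin{claim}
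\label{trace}
Assume $\bar s$ is full, $\kappa\in K$ and $A\in[\mu]^{\le\kappa}$. \Then\ there is $\gamma(A)<\lambda$ such that, for every $\beta<\lambda$,
\[
A\cap s_\beta(i)\subseteq s_{\gamma(A)}(i)\quad\text{for all large }i .
\]
\end{claim}

\begin{PROOF}{\ref{trace}}
Suppose not. We define a function $F$ for \ref{colour}. Let $\langle(\gamma_{j'},c_{j'}):j'<j\rangle$ be given. For each colour $t$ for which $\{\gamma_{j'}:j'<j,\ c_{j'}=t\}$ is small, choose $Y^t\in\cP$ of size $<\mu$ including this set. By fullness and our supposition there is $\beta_t$ such that
\[
A\cap s_{\beta_t}(i)\not\subseteq s[Y^t](i)\quad\text{for unboundedly many }i .
\]
There are only $\partial\le\kappa$ colours, so some $W\in\cP$ contains every $\beta_t$. Let the value of $F$ be an index $\gamma$ with $s_\gamma=s[W]$. The displayed statement then holds with $\gamma$ in place of $\beta_t$, for each such $t$.

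Apply \ref{colour}, and fix $t$ such that $B=\{j:c_j=t\}$ has size $\kappa^+$. For $j\in B$, use the set $Y^t$ chosen at stage $j$, and an $i$ with $\mu_i\ge|Y^t|$, to find $(i_j,a_j)\in\partial\times A$ such that
\[
a_j\in s_{\gamma_j}(i_j)\setminus\bigcup\{s_{\gamma_{j'}}(i_j):j'\in B\cap j\}.
\]
These $\kappa^+$ pairs are distinct. But $|\partial\times A|\le\kappa$, a contradiction.
\end{PROOF}

\begin{claim}
\label{least}
Assume $\bar s$ is full and $\cov(\mu,\mu,\kappa^+,2)>\lambda$ for some $\kappa\in K$. \Then\ there is $x:\partial\to\mu$ such that:
\begin{enumerate}
\item[$(a)$] $x$ escapes $\bar s$;
\item[$(b)$] if $\theta\in K$ and $A\in[\mu]^{\le\theta}$, then for some $\gamma<\lambda$ we have $A\cap x(i)\subseteq s_\gamma(i)$ for all large $i$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{least}}
Choose $A^0\in[\mu]^{\le\kappa}$ which is included in none of the sets $s_\gamma(i)$. If $A^0\subseteq A\subseteq\mu$ and $|A|$ is at most some member of $K$, let
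\[
x_A(i)=\min(A\setminus s_{\gamma(A)}(i)).
\]
By \ref{trace}, $x_A$ escapes $\bar s$. Directly from the definition:
\begin{enumerate}
\item[$(*)_1$] if $y$ escapes $\bar s$ and $\Rang(y)\subseteq A$, then $x_A\le^*y$. In particular, $A\subseteq A'$ implies $x_{A'}\le^*x_A$.
\end{enumerate}
Next,
\begin{enumerate}
\item[$(*)_2$] there is $A^*\in[\mu]^{\le\kappa}$ including $A^0$ such that $x_A=^*x_{A^*}$ whenever $A^*\subseteq A\in[\mu]^{\le\kappa}$.
\end{enumerate}

\noindent
[Why? Otherwise, using $(*)_1$, we get an increasing sequence $\langle A_j:j<\kappa^+\rangle$ in $[\mu]^{\le\kappa}$, starting with $A^0$, such that no two of the $x_{A_j}$ are equal modulo bounded sets. Apply \ref{colour} to the function sending every sequence of length $j$ to $\gamma_j=\gamma(A_j)$. Let $B$ be a colour class of size $\kappa^+$, and put $T(i)=\bigcup_{j\in B}s_{\gamma_j}(i)$.

Fix $j\in B$. As $|\partial\times A_j|\le\kappa$, there is $j^*<\kappa^+$ such that
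\[
A_j\cap T(i)\subseteq\bigcup\{s_{\gamma_{j'}}(i):j'\in B\cap j^*\}\quad\text{for all }i .
\]
The set $\{\gamma_{j'}:j'\in B\cap j^*\}$ is small, so for some $Y\in\cP$ the right side is included in $s[Y](i)$ for all large $i$. By fullness and \ref{trace}, $A_j\cap T(i)=A_j\cap s_{\gamma_j}(i)$ for all large $i$. Hence $x_{A_j}=^*z_j$, where
\[
z_j(i)=\min((A_j\setminus T(i))\cup\{\mu\}).
\]
For each $i$, the ordinal $z_j(i)$ is non-increasing in $j$. Since $\partial<\kappa^+$, the sequence $\langle z_j:j\in B\rangle$ is eventually constant, a contradiction.]

\medskip
Let $x=x_{A^*}$, so (a) holds. In (b) we may assume $A\supseteq A^*$. The set $A'=A^*\cup\Rang(x_A)$ has size $\le\kappa$, so $x=^*x_{A'}\le^*x_A$ by $(*)_2$ and $(*)_1$. Thus $\gamma=\gamma(A)$ is as required.
\end{PROOF}

\begin{claim}
\label{core}
Assume
\begin{enumerate}
\item[$(a)$] $\cov(\mu,\mu,\kappa^+,2)>\lambda$ for some $\kappa\in K$;
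\item[$(b)$] $\partial^+\in K$ or $2^\partial\le\lambda$.
\end{enumerate}
\Then\ there are regular $\lambda_i\in(\partial,\mu)$, for $i<\partial$, such that $\tcf(\prod_i\lambda_i,<^*)=\lambda^+$, and for every regular $\theta\in K$ we have $\lambda_i\ge\theta$ for all large $i$.
\end{claim}

\begin{PROOF}{\ref{core}}
Let $\Theta$ be the set of regular $\theta\in K$ above $\partial$. For $\theta\in\Theta$, let $\langle\cQ^\theta_\alpha:\alpha<\lambda^+\rangle$ be as in \ref{facts}(D).

By recursion on $\alpha<\lambda^+$ choose a full sequence $\bar s^\alpha$, and a function $x_\alpha$ as in \ref{least} for $\bar s^\alpha$. By \ref{full} we can demand that $\bar s^\alpha$ lists the following slaloms, of which there are at most $\lambda$:
\begin{enumerate}
\item[$(\alpha)$] $s^\beta_\gamma$ and $\langle\{x_\beta(i)\}:i<\partial\rangle$, for $\beta<\alpha$ and $\gamma<\lambda$;
\item[$(\beta)$] for $\theta\in\Theta$, $c\in\cQ^\theta_\alpha$ and $W\in\cP$, the slalom
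\[
T^\theta_{c,W}(i)=
\begin{cases}
\bigcup_{\beta\in c}s^\beta[W](i)&\text{if }\mu_i\ge\theta,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Now
\begin{enumerate}
\item[$(*)_1$] $\beta<\alpha$ implies $x_\beta<^*x_\alpha$.
\end{enumerate}

\noindent
[Why? Apply \ref{least}(b) for $\bar s^\beta$ to $\Rang(x_\alpha)$. We get $\gamma$ such that, for all large $i$, if $x_\alpha(i)\le x_\beta(i)$ then $x_\alpha(i)\in s^\beta_\gamma(i)\cup\{x_\beta(i)\}$. By $(\alpha)$ this happens only for boundedly many $i$.]

\begin{enumerate}
\item[$(*)_2$] For $\theta\in\Theta$, stationarily many $\delta<\lambda^+$ of cofinality $\theta$ are good.
\end{enumerate}

\noindent
[Why? Given a club of $\lambda^+$, take inside it a set $C$ of order type $\theta$ with $C\cap\alpha\in\cQ^\theta_\alpha$ for all $\alpha\in C$. We show that $\sup(C)$ is good.

The set $A=\bigcup_{\alpha\in C}\Rang(x_\alpha)$ has size $\le\theta$. For $\beta\in C$, use \ref{least}(b) to choose $\gamma_\beta$ with $A\cap x_\beta(i)\subseteq s^\beta_{\gamma_\beta}(i)$ for all large $i$. As $\theta\in K$, some $W\in\cP$ contains every $\gamma_\beta$. For $\alpha\in C$ let
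\[
y_\alpha(i)=\min\bigl((A\setminus T^\theta_{C\cap\alpha,W}(i))\cup\{\mu\}\bigr).
\]
For each $i$, this is non-decreasing in $\alpha$. The choice of $W$ gives $x_\beta\le^*y_\alpha$ for $\beta\in C\cap\alpha$. Clause $(\beta)$ and the fact that $x_\alpha$ escapes $\bar s^\alpha$ give $y_\alpha\le^*x_\alpha$.

Let $\alpha'<\alpha''$ be the two members of $C$ following $\alpha$. Then
\[
y_\alpha\le^*x_\alpha<^*x_{\alpha'}\le^*y_{\alpha''}.
\]
Since $\theta=\cf(\theta)>\partial$, there are $i_0<\partial$ and an unbounded $B\subseteq C$ such that $y_\alpha(i)\le x_\alpha(i)<y_{\alpha''}(i)$ for $\alpha\in B$ and $i\ge i_0$. Thin out $B$ so that $\alpha''\le\beta$ whenever $\alpha<\beta$ are in $B$. For such $\alpha,\beta$ and $i\ge i_0$,
\[
x_\alpha(i)<y_{\alpha''}(i)\le y_\beta(i)\le x_\beta(i).]
\]

By assumption (b) and \ref{facts}(E), the sequence $\langle x_\alpha:\alpha<\lambda^+\rangle$ has an e.u.b. $g$. An e.u.b. is unique modulo bounded sets. So $\cf(g(i))>\partial$ for all large $i$, and for each $\theta\in\Theta$ we have $\cf(g(i))\ge\theta$ for all large $i$. The constant function $\mu$ is an upper bound, so after a bounded change $\lambda_i=\cf(g(i))$ lies in $(\partial,\mu)$ for every $i$. Finally,
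\[
\tcf\Bigl(\prod_i\lambda_i,<^*\Bigr)=\tcf\Bigl(\prod_i g(i),<^*\Bigr)=\lambda^+ .\qedhere
\]
\end{PROOF}

\begin{PROOF}{\ref{scale}}
Here $K$ consists of all the cardinals in $[\partial,\mu)$. Clause (a) of \ref{core} holds, since otherwise the union of $\partial$ covering families would give $\cf([\mu]^{<\mu})\le\lambda$. The resulting $\lambda_i$ converge to $\mu$. Pass to an increasing subsequence of length $\partial$.
\end{PROOF}

\section{Covering by one set}

We now look for the right cardinal at which to apply \S3.

\begin{observation}
\label{level}
For uncountable $\lambda$, let $\nu=\nu(\lambda)\le\lambda^+$ be the least uncountable cardinal with $\cov(\lambda,\nu,\aleph_1,2)\le\lambda$. Call an uncountable cardinal $\rho\le\lambda$ \emph{bad} if $\cov(\rho,\rho,\aleph_1,2)>\lambda$. A bad cardinal has cofinality $\aleph_0$.

\noindent
1) If $\cov(\lambda,\mu_*^+,\theta^+,\aleph_1)\le\lambda$, $\nu'\ge\nu$ and $\nu'>\mu_*$, then $\cov(\lambda,\nu',\theta^+,2)\le\lambda$.

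\noindent
2) If $\nu=\rho^+>\aleph_1$, then $\rho$ is bad.

\noindent
3) If $\nu$ is a limit cardinal, then it is a limit of bad cardinals. If also $\theta$ is infinite and $\cov(\lambda,\nu,\theta^+,2)\le\lambda$, then $\cf(\nu)>\theta$.
\end{observation}

\begin{PROOF}{\ref{level}}
If $\cf(\rho)>\aleph_0$, the initial segments of $\rho$ show that $\rho$ is not bad.

\noindent
1) Let $\langle Z_\gamma:\gamma<\lambda\rangle$ witness the assumption. Use the sets $\bigcup_{\gamma\in Y}Z_\gamma$, where $Y$ ranges over a family witnessing $\cov(\lambda,\nu,\aleph_1,2)\le\lambda$.

\noindent
2) We have $\lambda<\cov(\lambda,\rho,\aleph_1,2)\le\lambda\cdot\cov(\rho,\rho,\aleph_1,2)$.

\noindent
3) Let $\gB$ be as in \ref{context}(b). For each uncountable $\nu'<\nu$ choose a countable $X_{\nu'}\subseteq\lambda$ included in no member of $\gB$ of size $<\nu'$. Let $Y\in\gB$ include $X_{\nu'}$ and have the least possible size $\rho$. Then $\nu'\le\rho<\nu$. If $\rho$ were not bad, elementarity would give a smaller such $Y$.

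If $\cf(\nu)\le\theta$, take the union of $\cf(\nu)$ of the sets $X_{\nu'}$, with $\nu'$ cofinal in $\nu$. It has size $\le\theta$ and is included in no member of $\gB$ of size $<\nu$. So $\cov(\lambda,\nu,\theta^+,2)>\lambda$.
\end{PROOF}

\begin{PROOF}{\ref{main}}
1) Let $\mu_*$ be as in \ref{facts}(A), and let $\nu=\nu(\lambda)$. By \ref{facts}(B) we have $\cov(\lambda,\mu_*^+,\kappa^+,\aleph_1)\le\lambda$. So \ref{level}(1) gives
\begin{enumerate}
\item[$(*)$] $\cov(\lambda,\max\{\nu,\mu\},\kappa^+,2)\le\lambda$.
\end{enumerate}

\noindent
\underline{Case 1}: $\nu\le\mu$.

By $(*)$, $\cov(\mu,\mu,\kappa^+,2)\le\lambda$. The other inequality is in \ref{facts}(A).

\medskip\noindent
\underline{Case 2}: $\nu=\rho^+$ with $\rho\ge\mu$.

We show that this is impossible. By \ref{level}(2), $\rho$ is bad, so $\cf(\rho)=\aleph_0$. Also $\rho<\pp_\kappa(\rho)\le\lambda$. Apply \ref{core} with $\rho$ in place of $\mu$. By $(*)$, the corresponding $K$ contains all infinite cardinals $\le\kappa$. So assumption (a) of \ref{core} holds because $\rho$ is bad, and assumption (b) follows from either clause of $\oplus_{\mu,\kappa}$.

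We get regular $\lambda_n<\rho$ with $\tcf(\prod_n\lambda_n,<^*)=\lambda^+$. Under clause (a) of $\oplus_{\mu,\kappa}$ we may assume that all $\lambda_n\ge\theta$. No value is repeated infinitely often, so we may also assume that the sequence is increasing. Its limit $\rho'\le\rho$ has cofinality $\aleph_0$, and $(\rho')^{\aleph_0}\ge\pp(\rho')>\lambda$. If $\rho'<\mu$, this contradicts $\oplus_{\mu,\kappa}$. If $\rho'\ge\mu$, it contradicts the choice of $\mu_*$.

\medskip\noindent
\underline{Case 3}: $\nu>\mu$ is a limit cardinal.

Then $\nu\le\lambda$. By $(*)$ and \ref{level}(3), $\cf(\nu)>\kappa$ and $\nu$ is a limit of bad cardinals $\rho>\mu$. Each of them has $\pp(\rho)\le\lambda<\cov(\rho,\rho,\aleph_1,2)$, so it is a fixed point by \ref{facts}(C). This is $\circledast_{\mu,\kappa}$.

\medskip\noindent
2) Apply \ref{facts}(A) with $\cf(\mu)$ in place of $\kappa$, and let $\theta=\mu_*^+$. Every $\rho\in(\theta,\mu)$ of cofinality $\aleph_0$ has $\pp(\rho)\le\pp(\mu)$. So clause (a) holds for all $\kappa\in[\theta,\mu)$.
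\end{PROOF}

\begin{PROOF}{\ref{closed}}
We use induction on $\lambda$, for all $\kappa$ at once. Let $\nu=\nu(\lambda)$. By \ref{facts}(B) and \ref{level}(1),
\begin{enumerate}
\item[$(*)$] $\cov(\lambda,\max\{\nu,\theta^+\},\theta^+,2)\le\lambda$ for every cardinal $\theta\in[\kappa,\lambda)$.
\end{enumerate}
So it suffices to show $\nu\le\kappa^+$. Suppose $\nu>\kappa^+$.

\medskip\noindent
\underline{Case 1}: $\nu=\rho^+$.

Then $\rho$ is bad, and $\rho<\pp(\rho)\le\lambda$ as the interval is closed. By $(*)$ we have $\cov(\lambda,\rho^+,\rho,2)\le\lambda$. Now \ref{scale} gives $\pp(\rho)>\lambda$, a contradiction.

\medskip\noindent
\underline{Case 2}: $\nu$ is singular.

Then $(*)$ for $\theta=\kappa+\cf(\nu)$ contradicts \ref{level}(3).

\medskip\noindent
\underline{Case 3}: $\nu$ is weakly inaccessible.

As $\nu$ is not wild, there is $\kappa'\in[\kappa,\nu)$ such that $(\kappa',\lambda']$ is closed for unboundedly many $\lambda'<\nu$. By the induction hypothesis, $\cov(\lambda',(\kappa')^+,\aleph_1,2)\le\lambda'$ for each of them. So no cardinal in $(\kappa',\nu)$ is bad, contradicting \ref{level}(3).
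\end{PROOF}

\begin{PROOF}{\ref{conc}}
We begin with (4). Write $J=J^{\bd}_{\cf(\mu)}$. We have
\[
\pp_J(\mu)\le\pp_I(\mu)\le\mathbf U_I(\mu,<\mu)\le\mathbf W_{I,\aleph_0}(\mu)\le\cf([\mu]^{<\mu}).
\]
Only the second inequality needs a reason. Given fewer than $\tcf(\prod_i\lambda_i,<_I)$ sets $Y\in[\mu]^{<\mu}$, one member of the product dominates, modulo $I$, all the functions $i\mapsto\sup(Y\cap\lambda_i)$.

By \ref{closed}, $\cov(\lambda,\mu^+,\mu^+,2)\le\lambda$. So by \ref{scale}, if the last term of the chain is $>\lambda$, then so is the first.

\smallskip\noindent
1) Let $\lambda=\pp_\kappa(\mu)$. The interval $(\mu,\lambda]$ contains at most $\kappa$ cardinals. So it contains no weakly inaccessible, and each singular $\rho$ in it has $\cf(\rho)\le\kappa$ and $\pp_{<\rho}(\rho)=\pp_\kappa(\rho)\le\lambda$, by \ref{facts}(A). As $\pp_J(\mu)\le\lambda$, part (4) gives $\cf([\mu]^{<\mu})\le\lambda$. The other inequalities are in \ref{facts}(A).

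\smallskip\noindent
2) For all large $\kappa<\mu$, $\oplus_{\mu,\kappa}$ holds and $\circledast_{\mu,\kappa}$ fails. So $\cov(\mu,\mu,\kappa^+,2)=\pp_\kappa(\mu)$. Take the union of the covering families.

\smallskip\noindent
3) As in (2), it suffices to prove $\cov(\mu,\mu,\kappa^+,2)=\pp_\kappa(\mu)$ for all pairs $(\mu,\kappa)$ satisfying $\oplus_{\mu,\kappa}$. Take a counterexample with $\lambda=\pp_\kappa(\mu)$ least. By $\circledast_{\mu,\kappa}$ there are uncountably many bad $\rho<\lambda$. For each of them choose $\kappa'<\rho$ with $\oplus_{\rho,\kappa'}$. Since $\cov(\rho,\rho,(\kappa')^+,2)>\lambda$, minimality gives $\pp_{\kappa'}(\rho)\ge\lambda$. This contradicts the assumption.
\end{PROOF}

\begin{discussion}
The cov versus pp problem is not fully solved here. Two gaps remain.

\noindent
1) We have not excluded $\circledast_{\mu,\kappa}$, and we do not know whether a wild cardinal can exist.

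\noindent
2) When $\oplus_{\mu,\kappa}$ fails and $\pp_\kappa(\mu)\ge\mu^{+\kappa^+}$, we do not get the equality for that $\kappa$. The reason is that the cofinalities produced by \ref{core} are only guaranteed to reach the regular cardinals in $K$. So they might converge to a singular cardinal below $\mu$ with a large pseudopower.
\end{discussion}

\end{document}
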